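# A short proof that tiles enforce every quadratic Sturmian lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiyama, Hamada and Ito proved that for every quadratic irrational $\alpha\in(0,1)$, some aperiodic tile set enforces Sturmian lattices of slope $\alpha$, up to Galois conjugacy. We prove this with one integer counter carried along staircase paths. A single telescoping sum shows both that tilings exist and that none is periodic. We also give a short proof of the original three-part theorem for "nuts and bolts" tiles, and there we exclude the conjugate slope. Neither proof uses a classification of Sturmian lattices or Laczkovich's theorem.

## 1. Introduction

A *Sturmian lattice* [1] is a triple of sequences $a,b,c:\mathbb Z\to\mathbb R$ such that

$$|a(i)+b(j)+c(k)|=\tfrac12\qquad\text{whenever } i+j+k=0 .$$

In oblique coordinates $(u,v)$ it is drawn as the lines $u=b(j)$, $v=c(k)$ and $-u-v=a(i)$, which meet at $60^\circ$. It has *slope* $\theta$ if all gaps of the three sequences are $\kappa$ or $\kappa+1$, and the larger gap has frequency $\theta$ in each. Adding $i\eta,j\eta,k\eta$ to the sequences changes only $\kappa$, so we fix any $\kappa\ge1$. A finite tile set is *aperiodic* if it tiles the plane and none of its tilings has a nonzero period.

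### Previous results

Akiyama, Hamada and Ito [1, Theorem 4] construct, for each quadratic irrational $\alpha\in(0,1)$, an aperiodic tile set whose tilings carry Sturmian lattices of slope $\alpha$ or its conjugate $\alpha'$. Their shortest route to the theorem takes six sections. It uses the classification of balanced words, a classification of Sturmian lattices, and Laczkovich's bounded displacement criterion [8], which rests on the infinite marriage theorem. Their later note [2] sketches the construction, with explicit piecewise affine correspondences, and refers to [1] for proofs. The tiles are in general disconnected, and [1, §11] asks whether they can be disks.

Kari, Labbé and Mostert [6], following Labbé's metallic mean tiles [7], construct aperiodic Wang tiles whose vertical and horizontal stripes realize any two irrational densities from one quadratic field. Their proof analyses a system of two bilinear equations, shows that stripe densities exist and satisfy it, and then builds the tiles. Their theorem concerns densities and does not assert that a Sturmian lattice is enforced.

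Much heavier general constructions give local rules for substitution tilings [9] and for planar tilings of computable slope [4].

### Results

The first theorem is the main theorem as stated in the introduction of [1] and in [2].

**Theorem 1.** *Let $\alpha\in(0,1)$ be an irrational root of $Az^2+Bz+C$, where $A,B,C\in\mathbb Z$ and $A\neq0$. There is an aperiodic set of $O(|A|+|B|)$ marked parallelograms such that, in every tiling, the bars drawn on the tiles form a Sturmian lattice of slope $\alpha$ or $\alpha'$. Every Sturmian lattice of slope $\alpha$ occurs.*

The formal statement of [1, Theorem 4] concerns a particular kind of tile set, described fully in Section 4. There are three hexagonal *nuts*, whose tilings encode Sturmian lattices. Each nut has a hole, to be filled by a *bolt* of its own type $S$, $M$ or $L$. A *patch-tile* is a nonempty finite set of bolts, moved as one rigid tile. Its *class* is its vector of proportions of $S,M,L$, which is a rational point of

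$$\Delta=\{z\in\mathbb R_{\ge0}^3: z_S+z_M+z_L=1\}.$$

For a finite set $E$ of classes, an *$E$-set* consists of the three nuts and finitely many patch-tiles with classes in $E$. It *enforces* $\alpha$ if it has a tiling and all its tilings have slope $\alpha$.

**Theorem 2.** *Let $\alpha\in[0,1]$.*

1. *If $\alpha$ is rational, there is exactly one class $T$ such that some $\{T\}$-set enforces $\alpha$.*
2. *If $\alpha$ is a quadratic irrational, there are classes $T',T''$ and a $\{T',T''\}$-set that enforces $\alpha$. This tile set is aperiodic, and its expansion constant is a quadratic unit of $\mathbb Q(\alpha)$.*
3. *Otherwise no finite list $E$ of classes forces the slope $\alpha$: if some $E$-set has a tiling of slope $\alpha$, then some $E$-set has a tiling of rational slope.*

This is [1, Theorem 4], with "or its Galois conjugate" removed from part 2. Part 3 is a statement about classes, and the shapes may change with the slope. The same is true in [1], whose proof of part 3 uses only the polygon spanned by the classes.

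### What is new, and what is borrowed

The main new step is the staircase counter of Section 3. It reduces the two-dimensional balancing problem to a sum along a path and solves it by the explicit formula (3). It also gives convex tiles, which answers the question on disks for tiles with matching rules. Sections 2 and 3 are the whole proof of Theorem 1.

For Theorem 2, one explicit partition replaces the bounded displacement theory of [1, §7]. Choosing two classes close together replaces the sign analysis of [1, §8] and excludes the conjugate.

Sturmian lattices, nuts and bolts, and the idea of cutting the density parabola with a rational line come from [1]. Bounded carries along Beatty sequences go back to Kari [5], and additive conservation laws on striped tiles are used in [6]. My comparison with [6] rests on the statements and proof outline in its introduction, and I claim no priority for Wang tiles with quadratic stripe densities. The rounding of shears in Lemma 4 is an idea of Duneau and Oguey [3]. Lemma 3 is a standard argument on balanced words. Both lemmas are proved here in full.

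## 2. Coding a Sturmian lattice

A *code* consists of two words $x,y\in\{0,1\}^{\mathbb Z}$ and signs $t:\mathbb Z^2\to\{\pm\frac12\}$ such that

$$t(j+1,k)-t(j,k+1)=x_j-y_k\qquad\text{for all }j,k.\tag{1}$$

Define $X,Y:\mathbb Z\to\mathbb Z$ by $X(0)=Y(0)=0$, $X(j+1)-X(j)=x_j$ and $Y(k+1)-Y(k)=y_k$. Put

$$b(j)=\kappa j+X(j),\qquad c(k)=\kappa k+Y(k).$$

Equation (1) says exactly that $t(j,k)-b(j)-c(k)$ depends only on $j+k$. Call this number $a(-j-k)$. Thus codes are the same thing as Sturmian lattices whose $b$-gaps and $c$-gaps lie in $\{\kappa,\kappa+1\}$, translated so that $b(0)=c(0)=0$.

**Lemma 3.** *Every code has a number $\theta\in[0,1]$, its slope, such that for all $j,n\in\mathbb Z$*

$$|X(j+n)-X(j)-n\theta|\le2,\qquad |Y(j+n)-Y(j)-n\theta|\le 2.\tag{2}$$

*Every $\theta\in[0,1]$ occurs. If $0<\theta<1$, the associated lattice has slope $\theta$.*

*Proof.* Let $n\ge1$. Summing (1) along an antidiagonal gives

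$$t(j+n,k)-t(j,k+n)=[X(j+n)-X(j)]-[Y(k+n)-Y(k)].$$

So the sum of any $n$ consecutive letters of $x$ is within $1$ of the sum of any $n$ consecutive letters of $y$. Let $m_n^-$ and $m_n^+$ be the least and greatest of all these sums, over both words. Then $m_n^+-m_n^-\le2$. Cutting a block of length $np$ in two ways gives $p\,m_n^-\le n\,m_p^+$. Hence $\theta=\sup_n m_n^-/n$ satisfies $m_n^-\le n\theta\le m_n^+$ for every $n\ge 1$. This proves (2) for positive $n$, and hence for all $n$.

For a code of prescribed slope $\theta$, take $X(j)=Y(j)=\lfloor j\theta\rfloor$ and

$$t(j,k)=\lfloor j\theta\rfloor+\lfloor k\theta\rfloor-\lfloor (j+k)\theta\rfloor+\tfrac12 .$$

Finally, compare the lattice condition at $(i+1,j,k)$ and $(i,j+1,k)$, where $k=-i-j-1$. It shows that every $a$-gap differs from every $b$-gap by $0$ or $\pm1$. If $0<\theta<1$, both $b$-gaps occur, so every $a$-gap is $\kappa$ or $\kappa+1$. The larger has frequency $\theta$, because $a(i)=t(-i,0)-b(-i)=(\kappa+\theta)i+O(1)$. ∎

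Codes of slope $0$ or $1$ include the degenerate lattices with three different $a$-gaps. They play no role for irrational slopes.

**Non-periodicity.** In both constructions below, a tiling is a grid indexed by $\mathbb Z^2$ whose cell $(j,k)$ displays $x_j$ and $y_k$. A period of the tiling shifts the indices by some $(p,q)$, so $x_{j+p}=x_j$ and $y_{k+q}=y_k$ for all $j,k$. A periodic word has rational slope. Hence *a tiling of irrational slope has no nonzero period.*

## 3. Proof of Theorem 1

**The tiles.** Put $K=4|A|+2|B|$. A tile is a parallelogram $[0,\kappa+x]\times[0,\kappa+y]$ in the coordinates $(u,v)$, with $x,y\in\{0,1\}$. Name its corners $00,10,01,11$, the first digit referring to $u$. Corner $pq$ carries a sign $t_{pq}\in\{\pm\frac12\}$ and an integer $h_{pq}\in[-K,K]$, the *counter*. We take all tiles that satisfy

$$t_{10}-t_{01}=x-y,\tag{R1}$$

$$h_{1x}-h_{00}=Axy+Bx+C.\tag{R2}$$

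Here $h_{1x}$ means $h_{10}$ if $x=0$ and $h_{11}$ if $x=1$. So the counter crosses a narrow column horizontally and a wide column diagonally.

Translated copies of the tiles must meet edge to edge, with equal labels at shared corners. A tiling is therefore a grid with column widths $\kappa+x_j$ and row heights $\kappa+y_k$. By (R1) and (R2), it is the same thing as a code together with a function $h:\mathbb Z^2\to\mathbb Z\cap[-K,K]$ satisfying

$$h(j+1,\,k+x_j)-h(j,k)=Ax_jy_k+Bx_j+C.\tag{$*$}$$

Both halves of the proof come from the identity

$$x_jy_k=Y(k+x_j)-Y(k),$$

which holds because $x_j$ is $0$ or $1$.

**Every tiling has slope $\alpha$ or $\alpha'$.** Let $\theta$ be the slope of the tiling. Sum $(*)$ along the staircase $(j,X(j))$ for $0\le j<n$. By the identity the sum telescopes, and (2) gives

$$h(n,X(n))-h(0,0)=A\,Y(X(n))+B\,X(n)+Cn=n(A\theta^2+B\theta+C)+O(1).$$

The left side is bounded, so $\theta\in\{\alpha,\alpha'\}$. In particular, the tiling has no nonzero period.

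**Every code of slope $\alpha$ gives a tiling.** Define

$$h(j,k)=A\,\bigl[Y(k)-Y(k-X(j))\bigr]+B\,X(j)+Cj.\tag{3}$$

The step $(j,k)\mapsto(j+1,k+x_j)$ leaves $k-X(j)$ unchanged, so the identity gives $(*)$. By (2), we have $X(j)=j\alpha+e$, and the bracket equals $\alpha X(j)+e'$, with $|e|,|e'|\le2$. Therefore

$$h(j,k)=j(A\alpha^2+B\alpha+C)+(A\alpha+B)e+Ae'=(A\alpha+B)e+Ae',$$

and $|h|\le K$. Codes of slope $\alpha$ exist by Lemma 3, so the tile set is aperiodic.

**The bars.** On each tile draw its four sides. For each corner $(u_0,v_0)$, with sign $t$, also draw the part of the line $u+v=u_0+v_0-t$ that lies in the tile.

In a tiling, the sides form the $b$-lines and $c$-lines. The other bars of cell $(j,k)$ are its intersections with the lines $a(i)$, $a(i-1)$, $a(i-2)$, where $i=-j-k$. On this cell we have $a(i-2)-\frac12\le -u-v\le a(i)+\frac12$. The $a$-gaps are at least $1$, so no other $a$-line meets the cell. The bars thus form exactly the Sturmian lattice of the code.

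**The number of tiles.** The function (3) satisfies

$$h(j,k+1)-h(j,k)=A\,(y_k-y_{k-X(j)})\in\{0,\pm A\}.$$

So we may keep only the tiles in which $h_{01}-h_{00}$ and $h_{11}-h_{10}$ lie in $\{0,\pm A\}$. By (R1) there are $24$ choices of $x$, $y$ and the four signs. Given these, $h_{00}$ and the two differences determine the tile by (R2). At most $216(2K+1)$ tiles remain. ∎

*Remark.* If rotated and reflected copies are allowed, as in [1], print the corner names on the tiles. Require a side $(10,11)$ to meet a side $(00,01)$, and a side $(01,11)$ to meet a side $(00,10)$, with endpoints matched in the order written. Then neighbouring tiles, and hence all tiles, have the same orientation, and the proof applies unchanged.

*Example.* For $\alpha=\sqrt2-1$ we have $(A,B,C)=(1,2,-1)$. The counter drops by $1$ across a narrow column. Across a wide column it climbs one row, gaining $2$ if that row is narrow and $3$ if it is wide.

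## 4. Proof of Theorem 2

### The model

A nut of [1] is a regular hexagon with a central hole and labels $(x,y,t,t')$, where $x,y\in\{0,1\}$, $t,t'\in\{\pm\frac12\}$ and $t-t'=x-y$. One pair of opposite edges carries $x$, a second pair carries $y$, and the third pair carries $t$ and $t'$. The nut has type $S$, $M$ or $L$ according as $x+y$ is $0$, $1$ or $2$. Nuts meet edge to edge with equal labels, and each bolt sits in a nut of its own type.

The edges alternate between bumps and dents, and sign edges fit only sign edges. This aligns all the nuts. Indeed, the sign edges of one nut propagate along a whole row of hexagons, and two such rows in different directions would share a hexagon. The alternation then puts the bumps in the same directions everywhere. The one remaining reflection sends $(x,y,t,t')$ to the nut $(y,x,-t,-t')$, so there are three nuts up to isometry.

Index the honeycomb so that cell $(j,k)$ meets $(j,k\pm1)$ across its $x$-edges, $(j\pm1,k)$ across its $y$-edges, and $(j+1,k-1)$ across its $t$-edge. A nut tiling is then exactly a code: the nut in cell $(j,k)$ is $(x_j,y_k,t(j+1,k),t(j,k+1))$. To complete the tiling, one must partition the cells into patch-tiles.

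The *composition* of a finite set of cells is its vector of numbers of cells of types $S,M,L$. Put

$$\delta(\theta)=(\delta_S,\delta_M,\delta_L)=\bigl((1-\theta)^2,\ 2\theta(1-\theta),\ \theta^2\bigr)\in\Delta .$$

### Which slopes a list of classes allows

**Lemma 4.** *For every $\nu>0$ there is a bijection $\mathbb Z^2\to\mathbb Z^2$ of the form $(n,k)\mapsto(n/\nu,\ \nu k)+O(1)$.*

*Proof.* Put $p=n+\lfloor\nu k\rfloor$, then $q=\lfloor p/\nu\rfloor-k$, then $r=p-\lfloor\nu q\rfloor$. Each of the steps $(n,k)\mapsto(p,k)\mapsto(p,q)\mapsto(q,r)$ is a bijection of $\mathbb Z^2$. Moreover $q=n/\nu+O(1)$ and $r=\nu k+O(1)$. ∎

**Proposition 5.** *Some $E$-set has a tiling of slope $\theta$ if and only if $\delta(\theta)\in\operatorname{conv}E$.*

*Proof.* Suppose there is such a tiling. By (2), an $n\times n$ square of cells has composition $n^2\delta(\theta)+O(n)$. The patch-tiles have bounded diameter, so those contained in the square cover all but $O(n)$ of its cells. Their union has proportions $\delta(\theta)+O(1/n)$, and this vector lies in the closed set $\operatorname{conv}E$. Let $n\to\infty$.

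Conversely, suppose $\delta(\theta)\in\operatorname{conv}E$. If $\theta$ is $0$ or $1$, then $\delta(\theta)$ is a vertex of $\Delta$ and so belongs to $E$. In this case use a constant code and single bolts. Now let $0<\theta<1$, and take any code of slope $\theta$.

*Step 1: arrange the cells of each type in rows.* For each $m\in\mathbb Z$ there is exactly one $j$ with $x_j=1$ and $X(j)=m$, and (2) gives $j=m/\theta+O(1)$. Using $j-X(j)$ instead, the zeros of $x$ are listed at positions $m/(1-\theta)+O(1)$. The same holds for $y$.

So the cells with a given value of $(x_j,y_k)$ are indexed by $(q,r)\in\mathbb Z^2$ and lie at $(q/\mu,r/\nu)+O(1)$. Here $\mu,\nu\in\{\theta,1-\theta\}$ are the frequencies of the two letters. Reindex these cells by Lemma 4, so that the one with index $(n,k)$ lies at $(n/(\mu\nu),k)+O(1)$.

For type $M$, interleave the lists for $(0,1)$ and $(1,0)$, replacing $n$ by $2n$ in one and by $2n+1$ in the other. For each type $e\in\{S,M,L\}$ we now have a bijection $P_e$ from $\mathbb Z^2$ onto the cells of type $e$, with

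$$P_e(n,k)=(n/\delta_e,\ k)+O(1).\tag{4}$$

*Step 2: cut up the rows.* Choose integer compositions $z_i$ representing the classes in $E$, and write $\delta(\theta)=\sum_i w_iz_i$ with $w_i\ge0$. For $j\in\mathbb Z$ put

$$N(j)=\sum_i\lfloor w_ij\rfloor\,z_i=j\,\delta(\theta)+O(1).$$

Each coordinate $N_e$ is nondecreasing and unbounded in both directions. Hence the possibly empty sets

$$Q(j,k)=\bigcup_{e}\,\{P_e(n,k):N_e(j)\le n<N_e(j+1)\},\qquad (j,k)\in\mathbb Z^2,$$

partition the cells. By (4), $Q(j,k)$ lies within a bounded distance of $(j,k)$. Its composition $N(j+1)-N(j)$ is a nonnegative integer combination of the $z_i$. Split it in any way into patch-tiles with these compositions.

The resulting patch-tiles have uniformly bounded diameter, so there are finitely many up to translation. Together with the nuts they form the required $E$-set. ∎

### The three cases

Note that $\theta=\delta_L+\frac12\delta_M$, so $\delta$ is injective.

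**Part 1.** Let $\alpha$ be rational. Then $\delta(\alpha)$ is a class. By Proposition 5, some $\{T\}$-set has a tiling of slope $\alpha$ if and only if $T=\delta(\alpha)$. For this $T$, the same proposition excludes every other slope.

**Part 2.** Write $\alpha^2=g(\alpha)$, where $g$ is an affine function with rational coefficients, and put

$$\ell(s)=\bigl(1-2s+g(s),\ \ 2s-2g(s),\ \ g(s)\bigr).$$

The map $\ell$ is affine and rational, and its entries sum to $1$. Also $\ell(\alpha)=\delta(\alpha)$ has positive entries. Choose rationals $s'<\alpha<s''$ so close to $\alpha$ that $T'=\ell(s')$ and $T''=\ell(s'')$ have positive entries and $\alpha'\notin[s',s'']$.

The segment $[T',T'']$ is $\ell([s',s''])$, and it contains $\delta(\alpha)$. Suppose $\delta(\theta)=\ell(s)$ with $s\in[s',s'']$. Adding half the second coordinate to the third gives $\theta=s$. The third coordinate then gives $\theta^2=g(\theta)$, so $\theta=\alpha$. By Proposition 5, some $\{T',T''\}$-set enforces $\alpha$. It is aperiodic by Section 2.

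The expansion constant depends only on $\alpha$. It is defined in [1, §5.3] as the dominant eigenvalue $\lambda$ of

$$\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_m\end{pmatrix},$$

where $d_1,\dots,d_m$ is the period of the continued fraction of $\alpha$. This integer matrix has determinant $\pm1$, so $\lambda$ is an algebraic unit. Its positive eigenvector is $(\omega,1)$, where $\omega=[0;\overline{d_1,\dots,d_m}]$ generates $\mathbb Q(\alpha)$. The second row gives $\lambda=q\omega+q'$ with positive integers $q,q'$. So $\lambda$ is a quadratic unit of $\mathbb Q(\alpha)$. This applies equally to Theorem 1, and every real quadratic field is $\mathbb Q(\alpha)$ for some $\alpha\in(0,1)$.

**Part 3.** Let $\alpha$ be neither rational nor quadratic, and suppose some $E$-set has a tiling of slope $\alpha$. Then $\delta(\alpha)\in\operatorname{conv}E$.

The boundary of $\operatorname{conv}E$ in the plane of $\Delta$ lies on finitely many lines $f=0$, where each $f$ is a nonzero rational linear form. This remains true when $\operatorname{conv}E$ is a point or a segment. The coordinates of $\delta(\theta)$ are linearly independent polynomials, so $f(\delta(\theta))$ is a nonzero rational polynomial of degree at most $2$. It cannot vanish at $\alpha$.

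Hence $\delta(\alpha)$ is an interior point of $\operatorname{conv}E$, and so is $\delta(\theta)$ for rational $\theta$ near $\alpha$. Proposition 5 gives an $E$-set with a tiling of that rational slope. ∎
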